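\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}

\title{A Short Proof of the Absence of Excited Bound States\\
for the Weakly Coupled Fr\"ohlich Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
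\frenchspacing

\begin{abstract}
We show that, at weak coupling, every fiber Hamiltonian of the
three-dimensional Fr\"ohlich polaron is bounded below by its continuum
threshold on the orthogonal complement of one explicit coherent state.
Hence each fiber has at most one discrete eigenvalue, counted with
multiplicity. This gives a short proof of the recent theorem of
\cite{Mitrouskas2026} for total momenta $0<|\xi|\le1/4$, and the same
argument covers the remaining momenta, treated earlier in
\cite{Dahlbaek2017,Seiringer2023}. The proof rests on two applications
of the pull-through formula and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Main result}\label{sec:main}

An electron coupled to the optical phonons of a polar crystal is
described, at total momentum $\xi\in\R^3$, by the Fr\"ohlich Hamiltonian
\begin{equation}\label{eq:model}
 H_g(\xi)=(\Pf-\xi)^2+N+\Phi(v),
 \qquad v(k)=\frac{g}{|k|},\qquad g\in\R .
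\end{equation}
The Hilbert space is the symmetric Fock space $\F$ over $L^2(\R^3)$, with
vacuum $\Omega$, and we use the standard notation $N=\mathrm d\Gamma(1)$,
$\Pf=\mathrm d\Gamma(k)$ and $\Phi(v)=a^*(v)+a(v)$. Expression
\eqref{eq:model} is a closed semibounded quadratic form on
$\Q=D(|\Pf|)\cap D(N^{1/2})$, and $H_g(\xi)$ is the self-adjoint operator
that represents it \cite{LiebYamazaki1958,GriesemerWuensch2016}.

Let $E_g(\xi)=\inf\sigma(H_g(\xi))$ and $E_0=E_g(0)$. The only spectral
result on the model that we take from the literature is the HVZ theorem
\cite{Moller2006}, \cite[Lemma~1.1]{LMM2023}, which states that
\begin{equation}\label{eq:HVZ}
 \sigma_{\mathrm{ess}}(H_g(\xi))=[E_0+1,\infty)
\end{equation}
for every coupling and every momentum. (The sign of $g$ is immaterial,
as one sees from the unitary $(-1)^N$.)

The question is whether the spectrum below $E_0+1$ contains anything
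besides the ground state energy. For small $|g|$ it was answered in three
steps. Dahlb\ae k \cite{Dahlbaek2017} confined a possible second
eigenvalue to momenta $|\xi|=O(|g|)$, Seiringer \cite{Seiringer2023} ruled
it out at $\xi=0$, and Mitrouskas \cite{Mitrouskas2026} ruled it out for
$0<|\xi|\le1/4$. All three works reduce the problem to an effective
one-phonon operator. At $\xi=0$ the resulting Birman--Schwinger bound
holds with equality, by an exact identity found in \cite{Seiringer2023}.
The proof in \cite{Mitrouskas2026} combines that identity with a detailed
comparison of the effective kernels at momenta $\xi$ and $0$.

We give a direct argument that needs neither the reduction nor the
identity, and that treats all momenta at once. It uses the coherent state
of Lee, Low and Pines \cite{LLP1953},
\begin{equation}\label{eq:coherent}
 \Omega_f=W\Omega,\qquad W=e^{a(f)-a^*(f)},\qquad
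 f(k)=\frac{v(k)}{1+|k|^2}\in L^2(\R^3).
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $g_*>0$ with the following property. If $|g|<g_*$ and
$\xi\in\R^3$, then
\begin{equation}\label{eq:main}
 \langle\Psi,H_g(\xi)\Psi\rangle\ge(E_0+1)\norm{\Psi}^2
 \qquad\text{for all }\Psi\in\Q\text{ with }\Psi\perp\Omega_f .
\end{equation}
\end{theorem}

The following consequence contains both Theorem~1.1 and Corollary~1.2 of
\cite{Mitrouskas2026}.

\begin{corollary}\label{cor:main}
Let $|g|<g_*$. For every $\xi\in\R^3$, the spectral subspace of $H_g(\xi)$
for $(-\infty,E_0+1)$ has dimension at most one. If $|\xi|\le1/4$, then
$E_g(\xi)$ is a simple eigenvalue and
\begin{equation}\label{eq:spectrum}
 \sigma(H_g(\xi))\cap(-\infty,E_0+1)=\{E_g(\xi)\}.
\end{equation}
\end{corollary}

Some restriction on $g$ is necessary, because the strongly coupled polaron
has many bound states \cite{MitrouskasSeiringer2023}. Some restriction on
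$\xi$ in \eqref{eq:spectrum} is also necessary, because the discrete
spectrum is empty at large momentum \cite{Dahlbaek2017,Schmidt2026}.
\medskip

\noindent\textit{Proof outline.} We work with the operators
$b_k=a_k+f(k)$, which annihilate $\Omega_f$. In their pull-through
formula, the singular form factor $v$ is replaced by the bounded and
square-integrable function $kf(k)$. If \eqref{eq:main} fails, the
compression of $H_g(\xi)$ to $\Omega_f^\perp$ has an eigenvector $\Psi$
with energy $E_0+1-\eps$, where $\eps>0$. We write
\[
 \Psi=M\chi,\qquad M=\int\omega(k)\,b_k^*b_k\dd k,\qquad
 \omega(k)=1+\frac1{\eps+|k-\xi|^2}.
\]
Then $\int\langle b_k\chi,b_k\Psi\rangle\dd k$ is strictly positive.
Applying the pull-through formula twice, we bound this number by $C|g|$
times itself, a contradiction for small $|g|$. The constant is independent
of $\xi$ and $\eps$ because $|k|^{-2}$ is locally integrable in three
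dimensions.

Several ingredients are classical. The dressing $W$ comes from
\cite{LLP1953,Gross1962}, and the pull-through formula is a standard tool,
see \cite{Froehlich1973}. Improving its infrared behavior by a unitary
transformation is familiar from nonrelativistic QED \cite{GLL2001}, and
the formula has been used to bound ground state multiplicities, for
instance in \cite{Hiroshima2005}. Two successive pull-through formulas
also enter the computation of the effective kernel in
\cite{Seiringer2023}. What we add is the compression to $\Omega_f^\perp$
together with the test vector $M^{-1}\Psi$.

\section{The dressed pull-through formula}\label{sec:pull}

From now on we write $H(p)=H_g(p)$. The letter $C$ denotes universal
constants, and integrals run over $\R^3$. We use the Lieb--Yamazaki bound
in the form
\begin{equation}\label{eq:LY}
 \pm\Phi(v)\le C|g|\bigl((\Pf-p)^2+N+1\bigr),\qquad p\in\R^3,
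\end{equation}
which is recalled in Appendix~\ref{app}. We always assume that
$C|g|\le1/2$ in \eqref{eq:LY}. With $\Omega$ as a trial state for the upper
bound, we then have
\begin{equation}\label{eq:coercive}
 H(p)+1\ge\tfrac12\bigl((\Pf-p)^2+1\bigr),
 \qquad -\tfrac12\le E_g(p)\le|p|^2 .
\end{equation}
In particular, $-1/2\le E_0\le0$. Moreover, $\Pf$ is infinitesimally
$H(p)$-bounded, so that all fibers have the same operator domain, on which
\begin{equation}\label{eq:shift}
 H(p-k)=H(p)+2k\cdot(\Pf-p)+|k|^2 .
\end{equation}

For $u\in\F$, we define $a_ku$ sector by sector, for almost every $k$, by
$(a_ku)^{(n)}=\sqrt{n+1}\,u^{(n+1)}(k,\cdot)$. We set
\begin{equation}\label{eq:b-w}
 b_k=a_k+f(k),\qquad w(k)=kf(k),\qquad\text{so that}\qquad
 |w(k)|=\frac{|g|}{1+|k|^2}.
\end{equation}
Since $f\in L^2$, a vector $u$ lies in $D(N^{1/2})$ if and only if
$\int\norm{b_ku}^2\dd k<\infty$. The Weyl operator $W$ maps $D(N^{1/2})$
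onto itself, and $b_k=Wa_kW^*$ on this domain. Thus
$\Omega_f\in D(N^{1/2})$ and $b_k\Omega_f=0$.

\begin{lemma}\label{lem:pull}
Let $p\in\R^3$, $z\in\R$ and $u\in D(H(p))$, and suppose that
$y=(H(p)-z)u$ belongs to $D(N^{1/2})$. Then, for almost every $k$, we have
$b_ku\in D(H(p-k))$ and
\begin{equation}\label{eq:pull}
 \bigl(H(p-k)+1-z\bigr)b_ku=b_ky+2w(k)\cdot(\Pf-p)u .
\end{equation}
\end{lemma}

\begin{proof}
The usual pull-through formula, proved in Appendix~\ref{app}, says that
$a_ku\in D(H(p-k))$ for almost every $k$, with
\begin{equation}\label{eq:pull-bare}
 \bigl(H(p-k)+1-z\bigr)a_ku=a_ky-v(k)u .
\end{equation}
By \eqref{eq:shift} and $(1+|k|^2)f(k)=v(k)$,
\[
 \bigl(H(p-k)+1-z\bigr)f(k)u=f(k)y+v(k)u+2w(k)\cdot(\Pf-p)u .
\]
The sum of these two equations is \eqref{eq:pull}.
\end{proof}

\noindent\textit{Reduction to an eigenvalue equation.} The restriction of
the form of $H(\xi)$ to $\Q\cap\Omega_f^\perp$ is closed and densely
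defined in $\Omega_f^\perp$. Let $H^\perp$ be the corresponding operator.
Its min--max values are no smaller than those of $H(\xi)$, so by
\eqref{eq:HVZ} it has no essential spectrum below $E_0+1$.

If \eqref{eq:main} fails, $H^\perp$ therefore has an eigenvalue $E<E_0+1$,
with an eigenvector $\Psi$. The functional
$u\mapsto\langle u,(H(\xi)-E)\Psi\rangle$, defined on $\Q$ in the form
sense, vanishes on $\Q\cap\Omega_f^\perp$. It is thus a multiple of
$u\mapsto\langle u,\Omega_f\rangle$. This means that $\Psi\in D(H(\xi))$
and
\begin{equation}\label{eq:eigen}
 (H(\xi)-E)\Psi=c\,\Omega_f,\qquad 0\ne\Psi\perp\Omega_f,\qquad
 E=E_0+1-\eps,
\end{equation}
for some $c\in\mathbb C$ and $\eps>0$. Our task is to show that
\eqref{eq:eigen} has no solution when $|g|$ is small.

\section{The weighted number operator and proof of the main result}
\label{sec:proof}

For $\xi\in\R^3$ and $\eps>0$, put $P=\Pf-\xi$ and
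\begin{equation}\label{eq:defs}
 \omega(k)=1+\frac1{\eps+|k-\xi|^2},\qquad
 G_k=\bigl((P+k)^2+1\bigr)^{1/2},\qquad
 A_{k,\ell}=\frac{w(k)\cdot(P+\ell)}{G_{k+\ell}} .
\end{equation}
Both $G_k$ and $A_{k,\ell}$ are real functions of $\Pf$. We need the
following elementary bounds, whose proof is given in
Section~\ref{sec:estimates}.

\begin{proposition}\label{prop:estimates}
There is a $g_1>0$ such that, for $|g|<g_1$, $\eps>0$,
$\xi,k,\ell\in\R^3$ and $u\in\F$,
\begin{equation}\label{eq:resolvent}
 H(\xi-k)-E_0+\eps\ge\frac1{2\omega(k)}
\end{equation}
and
\begin{equation}\label{eq:integrals}
 \norm{A_{k,\ell}}\le2|g|,\qquad
 \int\omega(k)\norm{A_{k,\ell}u}^2\dd k\le Cg^2\norm u^2,\qquad
 \int\omega(k)|w(k)|^2\dd k\le Cg^2 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Psi$ satisfies \eqref{eq:eigen}.\medskip

\noindent\textit{The test vector.} Let $M=W\mathrm d\Gamma(\omega)W^*$.
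Since $1\le\omega\le1+1/\eps$, this operator has domain $WD(N)$ and form
domain $D(N^{1/2})$. Its kernel is spanned by $\Omega_f$, and $M\ge1$ on
$\Omega_f^\perp$. Hence $\Psi=M\chi$ for a nonzero $\chi\in WD(N)$
orthogonal to $\Omega_f$. In terms of the form of $M$,
\begin{equation}\label{eq:duality}
 \langle u,\Psi\rangle
 =\int\omega(\ell)\langle b_\ell u,b_\ell\chi\rangle\dd\ell,
 \qquad u\in D(N^{1/2}).
\end{equation}
Because $W^*\chi\in D(N)$, the numbers
\begin{equation}\label{eq:XY}
 X=\int\omega(k)\norm{b_k\chi}^2\dd k,\qquad
 Y=\iint\omega(\ell)\norm{b_\ell b_k\chi}^2\dd k\dd\ell
\end{equation}
are finite, and $X=\langle\chi,M\chi\rangle>0$. Furthermore,
\begin{equation}\label{eq:sum}
 X+Y=\int\langle b_k\chi,b_k\Psi\rangle\dd k,
\end{equation}
since both sides equal
$\langle NW^*\chi,\mathrm d\Gamma(\omega)W^*\chi\rangle$.\medskip

\noindent\textit{First pull-through.} By \eqref{eq:resolvent}, we may define
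\begin{equation}\label{eq:phi}
 \varphi_k=\bigl(H(\xi-k)+1-E\bigr)^{-1}b_k\chi,
 \qquad\text{and}\qquad
 \norm{\varphi_k}\le2\omega(k)\norm{b_k\chi}.
\end{equation}
We apply Lemma~\ref{lem:pull} to \eqref{eq:eigen}. As $b_k\Omega_f=0$, the
constant $c$ drops out, and
\[
 \bigl(H(\xi-k)+1-E\bigr)b_k\Psi=2w(k)\cdot P\,\Psi .
\]
Therefore \eqref{eq:sum} becomes
\begin{equation}\label{eq:first}
 X+Y=2\int\langle w(k)\cdot P\,\varphi_k,\Psi\rangle\dd k .
\end{equation}

\noindent\textit{Second pull-through.} Since $Y<\infty$, we have
$b_k\chi\in D(N^{1/2})$ for almost every $k$. Lemma~\ref{lem:pull} with
$p=\xi-k$, $z=E-1$ and $u=\varphi_k$ gives, for almost every $\ell$,
\begin{equation}\label{eq:second}
 \bigl(H(\xi-k-\ell)+2-E\bigr)b_\ell\varphi_k
 =b_\ell b_k\chi+2w(\ell)\cdot(P+k)\varphi_k .
\end{equation}
By \eqref{eq:coercive} and $E<1$, the operator on the left is bounded below
by $\frac12G_{k+\ell}^2$. Set $\zeta_{k,\ell}=G_{k+\ell}b_\ell\varphi_k$.
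Taking the inner product of \eqref{eq:second} with $b_\ell\varphi_k$ and
using $G_{k+\ell}\ge1$, we find
\[
 \tfrac12\norm{\zeta_{k,\ell}}
 \le\norm{b_\ell b_k\chi}+2\norm{A_{\ell,k}\varphi_k}.
\]
We square this and integrate against $\omega(\ell)/\omega(k)$. By
$\omega\ge1$, \eqref{eq:integrals} and \eqref{eq:phi},
\begin{equation}\label{eq:zeta}
 \iint\frac{\omega(\ell)}{\omega(k)}\norm{\zeta_{k,\ell}}^2\dd k\dd\ell
 \le8Y+Cg^2\int\frac{\norm{\varphi_k}^2}{\omega(k)}\dd k
 \le C(X+Y).
\end{equation}

\noindent\textit{Conclusion.} The relation $a_\ell P=(P+\ell)a_\ell$ holds
in each sector and gives $b_\ell P=(P+\ell)b_\ell-w(\ell)$. Hence
\begin{equation}\label{eq:commute}
 b_\ell\bigl(w(k)\cdot P\,\varphi_k\bigr)
 =A_{k,\ell}\zeta_{k,\ell}-\bigl(w(k)\cdot w(\ell)\bigr)\varphi_k .
\end{equation}
For almost every $k$, the right side is square-integrable in $\ell$, by
\eqref{eq:integrals} and \eqref{eq:zeta}. Thus
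$w(k)\cdot P\,\varphi_k\in D(N^{1/2})$, and we can evaluate the integrand
in \eqref{eq:first} with \eqref{eq:duality}. The result is
$X+Y=2I_1-2I_2$, where
\begin{align*}
 I_1&=\iint\omega(\ell)
 \langle\zeta_{k,\ell},A_{k,\ell}b_\ell\chi\rangle\dd\ell\dd k,\\
 I_2&=\iint\omega(\ell)\bigl(w(k)\cdot w(\ell)\bigr)
 \langle\varphi_k,b_\ell\chi\rangle\dd\ell\dd k .
\end{align*}
The Cauchy--Schwarz inequality, \eqref{eq:zeta} and \eqref{eq:integrals}
yield
\[
 |I_1|^2\le C(X+Y)\iint\omega(\ell)\omega(k)
 \norm{A_{k,\ell}b_\ell\chi}^2\dd k\dd\ell
 \le Cg^2(X+Y)X .
\]
Similarly, by \eqref{eq:phi} and \eqref{eq:integrals},
\[
 |I_2|\le2\Bigl(\int\omega(k)|w(k)|\,\norm{b_k\chi}\dd k\Bigr)^2
 \le Cg^2X .
\]
These bounds also show that both double integrals converge absolutely.
Altogether,
\[
 0<X+Y\le C|g|\,(X+Y)<\infty,
\]
with $C$ independent of $g$, $\xi$ and $\eps$. This is impossible for
$|g|<1/C$. So \eqref{eq:eigen} has no solution for small $|g|$, and
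\eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If the spectral subspace for $(-\infty,E_0+1)$ had dimension two or more,
it would contain a nonzero vector orthogonal to $\Omega_f$, contrary to
\eqref{eq:main}. For $|\xi|\le1/4$, \eqref{eq:coercive} gives
$E_g(\xi)\le1/16<1/2\le E_0+1$. The subspace is then exactly
one-dimensional, which proves \eqref{eq:spectrum} and the simplicity of
$E_g(\xi)$.
\end{proof}

\begin{remark}[Role of the dressing]
With $a_k$ in place of $b_k$, the argument would require
$\int\omega|v|^2$ to be small. As $\eps\to0$, this quantity contains
$g^2\int|k|^{-2}|k-\xi|^{-2}\dd k$, which is of order $g^2/|\xi|$. This is
the infrared singularity that has to be overcome in
\cite{Seiringer2023,Mitrouskas2026}. Since $w$ is bounded, no singularity
remains at $k=0$ after the dressing, and small momenta need no special
treatment.
\end{remark}

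\section{Proof of Proposition~\ref{prop:estimates}}\label{sec:estimates}

\subsection{The energy--momentum relation}

Let $m(p)=\min\{|p|^2,1\}$. We claim that, for small $|g|$,
\begin{equation}\label{eq:dispersion}
 E_g(p)-E_0\ge\tfrac12m(p)\qquad\text{for all }p\in\R^3 .
\end{equation}
This implies \eqref{eq:resolvent}, because
$\eps+\frac12m(\xi-k)\ge\frac12\min\{\eps+|k-\xi|^2,1\}\ge1/(2\omega(k))$.

The operator $T=\Pf^2+N$ has the simple eigenvalue $0$, and the rest of
its spectrum lies in $[1,\infty)$. The difference
\[
 H_g(p)-T=|p|^2-2p\cdot\Pf+\Phi(v)
\]
is a polynomial in $(g,p)$ that vanishes at the origin. By \eqref{eq:LY},
its coefficients are form-bounded with respect to $T$. For $(g,p)$ near
$(0,0)$, the resolvent of $H_g(p)$ on the circle $|z|=1/2$ is therefore
given by a convergent Neumann series, and the circle encloses a single
simple eigenvalue, which is real analytic in $(g,p)$; see
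\cite[Chapter~VII, \S4]{Kato1976}. By \eqref{eq:coercive}, this eigenvalue
is $E_g(p)$. At $g=0$ it equals $|p|^2$. Hence there is a
$\delta\in(0,1)$ such that the Hessian satisfies $D_p^2E_g(p)\ge1$ for
$|g|,|p|\le\delta$. The reflection $k\mapsto-k$ shows that $E_g$ is even,
so $\nabla E_g(0)=0$, and Taylor's formula gives \eqref{eq:dispersion} for
$|p|\le\delta$.

For $|p|\ge\delta$, we combine $(\Pf-p)^2+N\ge m(p)$ with \eqref{eq:LY} and
$E_0\le0$ to get
\[
 E_g(p)-E_0\ge(1-C|g|)m(p)-C|g|\ge m(p)-2C|g| .
\]
This is at least $\frac12m(p)$ once $4C|g|\le\delta^2$.

\subsection{The weighted integrals}

Since $\omega(k)\le2+|k-\xi|^{-2}\one_{\{|k-\xi|\le1\}}$, every function
$\rho\ge0$ satisfies
\begin{equation}\label{eq:L1-Linfty}
 \int\omega(k)\rho(k)\dd k\le2\norm\rho_1+4\pi\norm\rho_\infty .
\end{equation}
The choice $\rho=|w|^2$ gives the last bound in \eqref{eq:integrals}.

On each sector, $A_{k,\ell}$ is a multiplication operator. If $x\in\R^3$
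denotes the value of $P+\ell$, the square of the multiplier is at most
\[
 \rho_x(k)=\frac{g^2|x|^2}{(1+|k|^2)^2(1+|x+k|^2)}
 \le\frac{2g^2}{(1+|k|^2)^2}+\frac{2g^2}{(1+|k|^2)(1+|x+k|^2)},
\]
where we used $|x|^2\le2|x+k|^2+2|k|^2$. Thus
$\norm{\rho_x}_\infty\le4g^2$, which is the first bound in
\eqref{eq:integrals}. By the Cauchy--Schwarz inequality, also
$\norm{\rho_x}_1\le4g^2\int(1+|k|^2)^{-2}\dd k$. Now
\eqref{eq:L1-Linfty} gives $\int\omega\rho_x\le Cg^2$ uniformly in $x$,
and the second bound follows by Tonelli's theorem.\qed

\appendix

\section{Two standard facts}\label{app}

We include the proofs of \eqref{eq:LY} and \eqref{eq:pull-bare}. For
$\Lambda\ge1$, let $v_\Lambda=v\one_{\{|k|\le\Lambda\}}$, and let
$H^\Lambda(p)$ be the operator \eqref{eq:model} at momentum $p$ with
$v_\Lambda$ in place of $v$.\medskip

\noindent\textit{The form bound.} We use the commutator method of
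\cite{LiebYamazaki1958}. With $h_j(k)=k_j|k|^{-2}(v-v_\Lambda)(k)$,
\[
 \Phi(v-v_\Lambda)=\sum_{j=1}^3\bigl[(\Pf-p)_j,a^*(h_j)-a(h_j)\bigr],
 \qquad\sum_{j=1}^3\norm{h_j}_2^2=\frac{4\pi g^2}\Lambda .
\]
Both $\norm{a(h)u}$ and $\norm{a^*(h)u}$ are at most
$\norm h_2\norm{(N+1)^{1/2}u}$, and so
\begin{equation}\label{eq:tail}
 \pm\Phi(v-v_\Lambda)\le C|g|\Lambda^{-1/2}\bigl((\Pf-p)^2+N+1\bigr).
\end{equation}
Taking $\Lambda=1$ and adding $\pm\Phi(v_1)\le\norm{v_1}_2(N+1)$ proves
\eqref{eq:LY}. Estimate \eqref{eq:tail} also shows that
$H^\Lambda(p)\to H(p)$ in the norm resolvent sense; see also
\cite[Proposition~A.2]{LMM2023}.\medskip

\noindent\textit{The pull-through formula.} We remove an ultraviolet
cutoff, as is done for ground states in \cite[Section~2]{Schmidt2026}. Let
$u$ be as in Lemma~\ref{lem:pull}. Since $u\in\Q$, the vector
$\eta=(H(p)+i)u=y+(z+i)u$ lies in $D(N^{1/2})$. Put
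$u_\Lambda=(H^\Lambda(p)+i)^{-1}\eta$, so that $u_\Lambda\to u$.

By the Kato--Rellich theorem, every $H^\Lambda(q)$ has domain
$D(\Pf^2)\cap D(N)$, and the vectors in this domain with finitely many
phonons form a core. In particular, $a_ku_\Lambda\in\F$ for almost every
$k$. Fixing one momentum variable in the equation
$(H^\Lambda(p)+i)u_\Lambda=\eta$ gives
\[
 \bigl(H^\Lambda(p-k)+1+i\bigr)a_ku_\Lambda=a_k\eta-v_\Lambda(k)u_\Lambda
\]
in each sector, for almost every $k$. The right side belongs to $\F$.
Testing against the core, we conclude that
$a_ku_\Lambda\in D(H^\Lambda(p-k))$ and
\[
 a_ku_\Lambda=\bigl(H^\Lambda(p-k)+1+i\bigr)^{-1}
 \bigl(a_k\eta-v_\Lambda(k)u_\Lambda\bigr).
\]
Let $\Lambda\to\infty$ through the integers. Each sector of the left side
converges in $L^2(\mathrm dk)$ to the same sector of $a_ku$, while the
right side converges in $\F$ for almost every $k$. Therefore
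\[
 a_ku=\bigl(H(p-k)+1+i\bigr)^{-1}\bigl(a_k\eta-v(k)u\bigr)
\]
for almost every $k$. Thus $a_ku\in D(H(p-k))$, and inserting
$\eta=y+(z+i)u$ gives \eqref{eq:pull-bare}.

\end{document}
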